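\documentclass[letterpaper]{scrartcl}

\usepackage[totalwidth=430pt, totalheight=600pt]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage{paralist}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\lca}{\mathtt{lca}}
\newcommand{\sw}{\mathtt{switches}}
\newcommand{\sh}{\mathtt{shifts}}
\newcommand{\gp}{\mathtt{gaps}}
\newcommand{\vis}{\mathtt{vis}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\wrap}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem*{conjecture}{Interleaving conjecture}
\newtheorem*{openQuestion}{Open question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Two search trees are barely better than one}
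\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that two access sequences can each be served cheaply by a binary search tree (BST) with rotations. Can a single BST serve them cheaply when they are interleaved? The \emph{interleaving conjecture} says that it can, at a constant times the sum of the two costs. Balko et al.\ (2026) proved this with a factor $\fO(\log\log n)$ in place of the constant, where $n$ is the number of keys. Their proof bounds the cost of the interleaving in terms of Wilber's first lower bound. Both of Wilber's bounds are known to be too weak to give a smaller factor in this way.

We reduce the factor to $\fO(\log\log\log n)$, for any fixed number of sequences, interleaved in any way. We also show that the factor becomes a constant if the tree serving the interleaving may have nodes of degree $\fO(\log\log n)$. The proof pads each sequence until every access sees only a constant number of earlier ones, and then charges the work of a single tree directly to the padded sequences. The conjecture itself, with a constant factor for binary trees, remains open.
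\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

A binary search tree (BST) that is re-arranged between accesses can exploit many kinds of structure in its input. The extent to which this is possible for an access sequence $X$ is measured by $\OPT(X)$, the least cost of serving $X$ with full knowledge of the future. This quantity is the benchmark in the \emph{dynamic optimality conjecture} of Sleator and Tarjan~\cite{ST85}. After four decades of study, some of its most basic properties are still unknown.

One such property concerns \emph{interleaving}. Suppose that two users issue sequences $X$ and $Y$ over the same $n$ keys. Given a tree each, they pay $\OPT(X)+\OPT(Y)$. If they have to share a tree, then it receives an interleaving of $X$ and $Y$, that is, a sequence that can be partitioned into two subsequences equal to $X$ and $Y$. It is natural to expect that sharing costs only a constant factor. The following conjecture is stated by Rozho\v{n} in the report of Balko, Greb\'ik, Hub\'a\v{c}ek, Kouteck\'y, Kripner, Rozho\v{n}, \v{S}\'amal, and Z\'ame\v{c}n\'ik~\cite[\S\,3.4]{Bolzano}.

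\begin{conjecture}
Let $X=(x_1,\dots,x_m)$ and $Y=(y_1,\dots,y_m)$ be sequences over $[n]$, and let $Z=(x_1,y_1,\dots,x_m,y_m)$. Then $\OPT(Z)=\fO(\OPT(X)+\OPT(Y)+m+n)$.
\end{conjecture}

The difficulty is that the optimal trees for $X$ and for $Y$ need not have anything in common. An interval of keys that one of them moves around as a single subtree may be scattered throughout the other. Moreover, both trees keep changing.

\medskip

Balko et al.\ prove the conjecture up to a factor $\fO(\log\log n)$. They show that Wilber's \emph{alternation bound}~\cite{Wil89} of $Z$ is at most a constant times the sum of the alternation bounds of $X$ and $Y$, plus $|Z|$. They then serve $Z$ with a Tango tree~\cite{DHIP07}. To our knowledge, this is the best previous result.

The loss in the second step is unavoidable, as the alternation bound can be smaller than $\OPT$ by a factor $\Omega(\log\log n)$ for every choice of its reference tree~\cite{LW20}, see also~\cite{CCS23}. Recently, Cao, Qi, and Wang~\cite{CQW26} found the same gap for Wilber's second bound, the \emph{funnel bound}. Thus, neither of the two classical bounds can lead to an improvement along these lines.

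\medskip

Our main result (\S\,\ref{sec:many}) is an exponentially smaller factor. It holds for sequences of arbitrary lengths, interleaved in an arbitrary way, and it extends to more than two sequences.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $Z$ be an interleaving of sequences $X_1,\dots,X_q$ over $[n]$, where $n\ge 16$. Then
\[
\OPT(Z)~=~\fO\Bigl(q^3\cdot\log\log\log n\cdot\sum_{i=1}^q\OPT(X_i)\Bigr).
\]
\end{restatable}

Some dependence on $q$ is necessary. Every sequence over $q$ keys is an interleaving of $q$ constant sequences, and it may cost $\Omega(\log q)$ per access~\cite{Wil89}.

The dependence on $n$ enters our proof at a single point. We first serve $Z$ with a \emph{multiway} tree, in which a unit-cost operation groups consecutive children of the root under a new node, or undoes such a grouping (see \S\,\ref{sec:prelim}). A very small degree suffices to obtain the conjectured bound in this model.

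\begin{restatable}{theorem}{thmmulti}\label{thm:multi}
Let $Z$ be an interleaving of sequences $X_1,\dots,X_q$ over $[n]$, where $n\ge 16$. Then $Z$ can be served by a multiway tree of degree $\fO(\log\log n)$ with $\fO\bigl(q^3\sum_i\OPT(X_i)\bigr)$ operations.
\end{restatable}

Theorem~\ref{thm:main} follows by storing the children of each node in a balanced binary tree.

\medskip

The proof of Theorem~\ref{thm:multi} has three ingredients. The first (\S\,\ref{sec:shallow}) removes the optimal trees from the picture. Say that an access \emph{sees} an earlier one if no third access lies between them both in time and in key order. We extend each $X_i$ to a sequence of length $\fO(\OPT(X_i))$ in which every access sees at most three earlier ones. We call such sequences \emph{shallow}. The remaining task is to serve an interleaving of shallow sequences with a linear number of operations.

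The second ingredient (\S\,\ref{sec:tree}) is the multiway tree. As in Tango trees, we follow the preferred paths of a fixed balanced reference tree. We cut the reference tree recursively at half its height, in the manner of van Emde Boas~\cite{vEB77}. A resulting \emph{cluster} has many exits, but only one of them is preferred at any time. The keys below the root of the cluster and not below this exit form just two intervals, and we store these as subtrees or as short lists of subtrees. We pay for each change of a preferred child (a \emph{switch}). We also pay whenever the switches within a cluster move from one of its parts to another (a \emph{shift}).

The third ingredient is a linear bound on the number of shifts. For one shallow sequence (\S\,\ref{sec:one}) we charge shifts to pairs of accesses that see each other. The main difficulty arises for several sequences (\S\,\ref{sec:many}). Here one sequence may determine the preferred path, a second may disturb it, and a third may cause the switch that we have to pay for. We show that all but $\fO(q^2)$ of the relevant events at a switch can be grouped into blocks of four, so that each block can be \emph{reconstructed} from a shift or a visible pair of one of the individual sequences, together with $\fO(\log q)$ further bits.

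\medskip

We do not know how to remove the last factor. By the results of \S\,\ref{sec:shallow}, a positive answer to the following question would prove the conjecture.

\begin{openQuestion}
Is $\OPT(Z)=\fO(|Z|)$ for every interleaving $Z$ of two shallow sequences?
\end{openQuestion}

\paragraph{Further related work.} Demaine, Iacono, Langerman, and \"Ozkan~\cite{DILO13} combine several BST algorithms into one that is as good as the best of them. There, all algorithms serve the \emph{same} sequence. A BST with $q$ fingers can be simulated by an ordinary BST with overhead $\fO(\log q)$~\cite{CGK18}. There, all fingers move in the \emph{same} tree. Neither result covers unrelated trees that serve different parts of a sequence.

Recent work shows that Splay is $\fO(\log\log n\cdot(\log\log\log n)^2)$-competitive~\cite{CHH26} and that Greedy is $\fO(\log\log n)$-competitive~\cite{Lew26}. These results compare an online tree with one offline tree, whereas ours compare one offline tree with several. Pairs of accesses that see each other are the empty rectangles of the geometric view of BSTs~\cite{DHIKP09}.

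\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Logarithms are binary. In a sequence $Z=(z_1,\dots,z_m)$ we identify an \emph{access} with its time $t$, and call $z_t$ its \emph{key}. An access is \emph{in} a set of keys if its key is. When we pass to a subsequence, accesses keep their original times.

\paragraph{The BST model.} We use the model of~\cite{DHIKP09}, which is equivalent to the other usual models up to constant factors. A \emph{top} of a BST is a set of nodes that contains the parent of each of its non-root elements. A BST $T'$ arises from $T$ by \emph{re-arranging} $U$, if $U$ is a top of both trees and the subtrees hanging off $U$ are the same in both.

An \emph{execution} of $X=(x_1,\dots,x_m)$ is a sequence of BSTs $T_0,\dots,T_m$ on $[n]$, where $T_t$ arises from $T_{t-1}$ by re-arranging a top $U_t$ that contains $x_t$. Its cost is $\sum_t|U_t|$, and $\OPT(X)$ is the least cost of an execution. The initial tree is chosen freely. Prescribing it would add $\fO(n)$ to the cost.

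Re-arranging $U$ and then $U'$ amounts to re-arranging $U\cup U'$. Furthermore, an execution stays valid if we delete the largest key from all trees, replacing it by its left subtree, provided that this key is never accessed. This gives the following.

\begin{observation}\label{obs:mono}
$\OPT$ does not increase when we pass to a subsequence, or when we discard keys that are larger than all accessed keys.
\end{observation}

\paragraph{Multiway trees.} A \emph{multiway tree} is a rooted ordered tree whose leaves are $1,\dots,N$ from left to right, for some $N>n$. Nodes with a single child are allowed. There are three operations:
\begin{compactenum}[(i)]
\item \emph{wrap}: replace a run of consecutive children of the root by a new node that has this run as its children,
\item \emph{unwrap}: replace a non-leaf child of the root by its children,
\item \emph{visit}: report a leaf that is a child of the root.
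\end{compactenum}
A sequence of operations, starting from an arbitrary tree, \emph{serves} $Z$ if the reported leaves form $Z$. It has \emph{degree} $\Delta$ if no node ever has more than $\Delta$ children. The following lemma uses standard techniques, and we prove it in Appendix~\ref{app}.

\begin{lemma}\label{lem:binary}
If a sequence $Z$ over $[n]$ can be served by a multiway tree of degree $\Delta\ge2$ with $\ell$ operations, then $\OPT(Z)=\fO(\ell\log\Delta)$.
\end{lemma}

\paragraph{The reference tree.} Let $k=\lceil\log\log(n+1)\rceil$, $h=2^k$, and $N=2^h$. Let $P$ be the complete binary tree with leaves $1,\dots,N$. Its root has depth $0$ and its leaves have depth $h$. For a node $v$ of $P$, let $I(v)$ be the interval of leaves below $v$. We write $\lca$ for the lowest common ancestor in $P$.

\begin{definition}[Switch]
Let $v$ be an inner node of $P$. The pair $(v,t)$ is a \emph{switch} of $Z$ if $z_t\in I(v)$, there is an earlier access in $I(v)$, and the last such access lies below a different child of $v$ than $z_t$.
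\end{definition}

We order switches by time, and those of equal time from top to bottom. Their number $\sw(Z)$ is essentially the alternation bound of Wilber~\cite{Wil89}.

\paragraph{Clusters.} Let $0\le j\le k$, and let $r$ be an inner node of $P$ whose depth is a multiple of $2^j$. The \emph{cluster} $C$ of \emph{level} $j$ with root $r$ consists of $r$ and its descendants at distance less than $2^j$. We write $I(C)=I(r)$. The descendants of $r$ at distance exactly $2^j$ are the \emph{exits} of $C$. Every key in $I(C)$ lies below exactly one exit, which we call its exit from $C$.

A cluster $C$ of level $j\ge1$ is the disjoint union of clusters of level $j-1$, its \emph{parts}. The \emph{upper part} $C^\up$ has the same root as $C$. The \emph{lower parts} are rooted at the exits of $C^\up$. Any two clusters are disjoint or nested. Every inner node $v$ lies in a unique chain of clusters $\{v\}=K_0\subset K_1\subset\dots\subset K_k$, where $K_j$ has level $j$.

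We say that $C$ \emph{switches at time $t$} if there is a switch $(v,t)$ with $v\in C$.

\begin{observation}\label{obs:exit}
Let $z_t\in I(C)$. Then $C$ switches at time $t$ if and only if there is an earlier access in $I(C)$, and the last such access $p$ has a different exit from $C$ than $t$. In that case the topmost switch of $C$ at time $t$ is at $\lca(z_p,z_t)$.
\end{observation}
\begin{proof}
If there is no earlier access in $I(C)$, there is no switch. Otherwise, $p$ is the last earlier access in $I(v)$ for every common ancestor $v\in C$ of $z_p$ and $z_t$. Such a node has a switch at time $t$ exactly if it is $\lca(z_p,z_t)$. If the exits agree, then these are all the ancestors of $z_t$ in $C$.
\end{proof}

In particular, if $C$ does not switch at any time in $(t,t']$, then all accesses in $I(C)$ during $[t,t']$ have the same exit. We use this fact throughout.

The clusters that meet a given set of nodes form a tree under inclusion, with one leaf for each node of the set. Counting the branchings of this tree gives the next observation.

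\begin{observation}\label{obs:branch}
Let $S$ be a set of inner nodes of $P$. At most $|S|$ clusters have two or more parts that meet $S$. Together, these clusters have at most $2|S|$ parts that meet $S$.
\end{observation}

We can now define the quantity that governs the cost of our tree.

\begin{definition}[Shift]
Let $C$ be a cluster of level at least $1$, and list the switches of $Z$ at nodes of $C$ in order. A \emph{shift} in $C$ is a pair of consecutive switches in this list that lie in different parts of $C$. The total number of shifts, over all clusters, is $\sh(Z)$.
\end{definition}

\section{Shallow sequences}\label{sec:shallow}

In this section we replace an optimal execution by a sequence of accesses that records it.

\begin{definition}[Shallow sequence]
Let $a<b$ be accesses of a sequence $Z$. The pair $(a,b)$ is \emph{visible}, and $b$ \emph{sees} $a$, if no access of $Z$ during $(a,b)$ is in the closed interval between $z_a$ and $z_b$. We allow $z_a=z_b$. The number of visible pairs is $\vis(Z)$. The sequence is \emph{shallow} if every access sees at most three earlier accesses.
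\end{definition}

\begin{lemma}\label{lem:shallow}
Every sequence $X$ over $[n]$ is a subsequence of a shallow sequence over $[n]$ of length at most $38\cdot\OPT(X)$.
\end{lemma}

The proof is a \emph{simulation embedding}, an idea due to Harmon~\cite{Har06} and to Levy and Tarjan~\cite{LT19}, applied to the move-to-root rule of Allen and Munro~\cite{AM78}. We need the fact that rotations near the root suffice to transform trees in linear time~\cite{Cle02,CT03}, in the following form.

\begin{lemma}[{\cite[Lemma~39]{CHH26}, \cite[Lemma~9]{Iac26}}]\label{lem:restricted}
If $T'$ arises from $T$ by re-arranging $U$, then $T$ can be turned into $T'$ by at most $4|U|$ rotations, each of an edge whose lower endpoint is a child or a grandchild of the root.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shallow}]
The \emph{recency tree} of a sequence is the BST on its keys in which every key was accessed more recently than its proper descendants. Appending an access to a key $x$ of this tree has the effect of rotating $x$ to the root~\cite{AM78}. If the new access sees an access $a$, then $a$ is the most recent access in the interval between its key and $x$. So $a$ is the last access to a key on the search path of $x$. The new access therefore sees at most as many accesses as there are nodes on this path.

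Suppose that $T$ is the current recency tree, and that $T'$ arises from $T$ by re-arranging a top $U$ with $|U|\le3$. Append the keys of $U$, listing children in $T'$ before their parents. Each of these accesses re-arranges $U$, so each sees at most three accesses. Afterwards the recency tree is $T'$. By Lemma~\ref{lem:restricted}, we can thus carry out any re-arrangement of an arbitrary top $U$ by appending at most $12|U|$ accesses, while keeping the sequence shallow.

Now take an optimal execution $T_0,\dots,T_m$ of $X$, with tops $U_1,\dots,U_m$. Their union $S$ is a top of every $T_t$, so we may discard all other keys. Note that $|S|\le\OPT(X)$. Start by listing $S$ in increasing order. Here each access sees at most its predecessor. Turn the recency tree into $T_0$, using at most $12|S|$ accesses. Then, for $t=1,\dots,m$, re-arrange $U_t$ so that $x_t$ is the root, append $x_t$, and re-arrange $U_t$ again to obtain $T_t$. The total length is at most $13|S|+25\sum_t|U_t|\le38\cdot\OPT(X)$.
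\end{proof}

\section{A search tree of small degree}\label{sec:tree}

In this section we show that a sequence with few switches and shifts is easy to serve.

\begin{lemma}\label{lem:tree}
Every sequence $Z$ over $[n]$ can be served by a multiway tree of degree $2k+3$ with at most $|Z|+2\cdot\sw(Z)+4\cdot\sh(Z)$ operations.
\end{lemma}

The rest of the section contains the proof.

\paragraph{The state.} Every inner node of $P$ has a \emph{preferred child}. For a cluster $C$, let $w(C)$ be the exit reached by following preferred children from the root of $C$. If $C$ has level at least $1$, let $C^\dn$ be the lower part rooted at $w(C^\up)$. Such a cluster also has a \emph{mark}, which is $\up$ or $\dn$. We say that the mark points to $C^\up$ or to $C^\dn$, respectively.

Initially, each node $v$ prefers the child above the first access in $I(v)$. Each cluster is marked $\up$ if its first switch is in its upper part, and $\dn$ otherwise. Where there is no such access or switch, the choice is arbitrary.

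\paragraph{The tree.} The state determines the multiway tree. We describe it by lists of trees, writing concatenation as juxtaposition. For a nonempty list $A$, let $\wrap{A}$ be the one-element list consisting of a new node with children $A$. If $A$ is empty, then so is $\wrap{A}$.

For each node $v$ of $P$ we define a list $D(v)$ whose leaves are $I(v)$. For each cluster $C$ we define lists $L(C)$ and $R(C)$ whose leaves are the keys of $I(C)$ to the left and to the right of $I(w(C))$, respectively.

If $v$ is a leaf, then $D(v)$ consists of $v$ alone. Otherwise, let $C$ be the largest cluster with root $v$, and set
\begin{equation}\label{eq:D}
D(v)~=~\wrap{L(C)}~D(w(C))~\wrap{R(C)}.
\end{equation}
Let $C=\{v\}$ have level $0$, and let $v_\ell$ and $v_r$ be the left and right child of $v$. If $v_\ell$ is preferred, then $L(C)$ is empty and $R(C)=\wrap{D(v_r)}$. Otherwise $L(C)=\wrap{D(v_\ell)}$ and $R(C)$ is empty. For a cluster of higher level, set
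\begin{equation}\label{eq:LR}
\begin{aligned}
L(C)&=L(C^\up)\,\wrap{L(C^\dn)}, &\quad R(C)&=\wrap{R(C^\dn)}\,R(C^\up) &\quad&\text{if $C$ is marked $\up$,}\\
L(C)&=\wrap{L(C^\up)}\,L(C^\dn), &\quad R(C)&=R(C^\dn)\,\wrap{R(C^\up)} &\quad&\text{if $C$ is marked $\dn$.}
\end{aligned}
\end{equation}
The lists of a cluster refer only to deeper nodes and to smaller clusters, so the recursion is well-founded. Finally, the children of the root of the multiway tree are $L(K)\,w(K)\,R(K)$, where $K$ is the unique cluster of level $k$.

For a cluster of level $j$, the lists $L(C)$ and $R(C)$ have length at most $j+1$. When we expand~\eqref{eq:D} for a non-root node, the levels of the clusters strictly increase and stay below $k$, so $|D(v)|\le2k+1$. Every node thus has at most $2k+3$ children.

\paragraph{Changing a preferred child.} Let $v$ be an inner node on the preferred path from the root of $P$, and let $K_0\subset\dots\subset K_k$ be the clusters that contain it. Then each $K_{j-1}$ is either $K_j^\up$ or $K_j^\dn$.

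First, for $j=k,\dots,1$, we make the mark of $K_j$ point to $K_{j-1}$. When we reach $K_j$, the marks of the larger clusters already point towards it. So $L(K_j)$ and $R(K_j)$ are runs of children of the root. By~\eqref{eq:LR}, changing the mark takes at most two wraps, followed by at most two unwraps.

Once all marks are set, we claim that for $j=0,\dots,k$,
\[
L(K_j)~D(w(K_j))~R(K_j)~=~A_j~~L(K_0)~D(w(K_0))~R(K_0)~~A'_j,
\]
where the lists $A_j$ and $A'_j$ do not depend on the preferred child of $v$. We use induction on $j$. If $K_{j-1}=K_j^\dn$, then $w(K_j)=w(K_{j-1})$, and~\eqref{eq:LR} only adds $\wrap{L(K_j^\up)}$ and $\wrap{R(K_j^\up)}$ at the two ends. If $K_{j-1}=K_j^\up$, then $K_j^\dn$ is the largest cluster with root $w(K_{j-1})$. By~\eqref{eq:D} and~\eqref{eq:LR}, the left-hand side is then the same for $j$ as for $j-1$. This proves the claim.

For $j=k$, the claim says that the children of the root are
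\[
A_k~D(v_\ell)~\wrap{D(v_r)}~A'_k\qquad\text{or}\qquad A_k~\wrap{D(v_\ell)}~D(v_r)~A'_k,
\]
according to whether $v_\ell$ or $v_r$ is preferred. So one wrap, followed by one unwrap, changes the preferred child of $v$. As we always wrap before we unwrap, the degree bound also holds for the intermediate trees.

\paragraph{Serving the sequence.} At time $t$ we go down the path to $z_t$ in $P$, and change every preferred child that points away from $z_t$. These changes are exactly the switches at time $t$, and each takes place on the current preferred path from the root. Afterwards $w(K)=z_t$ is a child of the root of the multiway tree, and we visit it.

The mark of a cluster changes only at a switch that lies in a different part than the previous switch of that cluster. There are thus at most $\sh(Z)$ changes of marks. This concludes the proof of Lemma~\ref{lem:tree}.

\section{Shifts of a single sequence}\label{sec:one}

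We next relate switches and shifts to visible pairs.

\begin{lemma}\label{lem:one}
For every sequence $Z$ we have $\sw(Z)\le\vis(Z)$ and $\sh(Z)\le14\cdot\vis(Z)$.
\end{lemma}

The first inequality is immediate. For a switch $(v,t)$, access $t$ sees the last earlier access $p$ in $I(v)$, and the pair $(p,t)$ determines $v=\lca(z_p,z_t)$. For the second inequality it is convenient to count a closely related object.

\begin{definition}[Gap]
Let $B$ be a lower part of a cluster $C$, and let $t<t'$ be consecutive times at which $B$ switches. The triple $(B,t,t')$ is a \emph{gap} if there is an access in $I(C)\setminus I(B)$ during $(t,t')$. The gap \emph{starts cleanly} if $C^\up$ does not switch at time $t$. It \emph{ends cleanly} if $C^\up$ does not switch at time $t'$. The number of gaps is $\gp(Z)$.
\end{definition}

\begin{lemma}\label{lem:gaps}
For every sequence $Z$:
\begin{compactenum}[(i)]
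\item $\sh(Z)\le2\cdot\gp(Z)+4\cdot\sw(Z)$.
\item At most $\sw(Z)$ gaps do not start cleanly, and at most $\sw(Z)$ gaps do not end cleanly.
\end{compactenum}
\end{lemma}
\begin{proof}
(i) Divide the list of switches of a cluster $C$ into maximal runs within the same part. We may ignore clusters whose switches all lie in one part. Every shift is at the beginning or at the end of a run in a lower part. It thus suffices to show that there are at most $\gp(Z)+2\cdot\sw(Z)$ such runs.

By Observation~\ref{obs:branch}, at most $2\cdot\sw(Z)$ runs are the first in their part. Consider two consecutive runs in a lower part $B$, the first ending at time $t$ and the second starting at time $t'$. Between them is a switch in $C\setminus B$. Since switches of equal time are ordered from top to bottom, its time is in $(t,t']$. This is impossible if all accesses in $I(C)$ during $[t,t']$ are in $I(B)$. Hence $(B,t,t')$ is a gap.

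(ii) If $(B,t,t')$ does not start cleanly, then two parts of $C$ switch at time $t$, and the pair $(C,t)$ determines the gap. Apply Observation~\ref{obs:branch} to the nodes that switch at time $t$, and sum over $t$. The argument for the end is the same.
\end{proof}

Together with Lemma~\ref{lem:gaps}, the next lemma gives $\gp(Z)\le5\cdot\vis(Z)$, and thus completes the proof of Lemma~\ref{lem:one}.

\begin{lemma}\label{lem:clean}
At most $3\cdot\vis(Z)$ gaps both start and end cleanly.
\end{lemma}
\begin{proof}
Let $(B,t,t')$ be such a gap, with $B$ a lower part of $C$. Let $w$ be the exit of $z_t$ from $B$, and let $a$ be the last access in $I(B)$ before $t$. By Observation~\ref{obs:exit}, neither $z_a$ nor $z_{t'}$ is in $I(w)$, and
\begin{equation}\label{eq:core}
\text{every access in $I(B)$ during $(a,t')$ is in $I(w)$.}
\end{equation}
The set $I(C)\setminus I(w)$ consists of two intervals, which we call \emph{sides}. Consider $a$, $t'$, and an access in $I(C)\setminus I(B)$ during $(t,t')$. Two of these three accesses are on the same side. In each of the three resulting cases we assign a visible pair to the gap, and show that the assignment is injective within that case. When comparing two gaps, we index their data by $1$ and $2$.

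\medskip
\noindent\textbf{Case 1:} \emph{$a$ and $t'$ are on the same side.} By~\eqref{eq:core}, the pair $(a,t')$ is visible.

Suppose that two different gaps yield this pair. Then $B_1\ne B_2$. Both clusters meet the path to $z_a$, so either one lies entirely below the other, or they are nested. If $B_2$ lies below $B_1$, then $I(B_2)$ is below the exit of $z_a$ from $B_1$. The access $t_2$ then violates~\eqref{eq:core} for the first gap. If $B_1\subsetneq B_2$, then $C_1\subseteq B_2$. During $(a,t')$ there are accesses both in $I(B_1)$ and in $I(C_1)\setminus I(B_1)$. They have different exits from $B_2$, violating~\eqref{eq:core} for the second gap.

\medskip
\noindent\textbf{Case 2:} \emph{some access in $I(C)\setminus I(B)$ during $(t,t')$ is on the side of $a$.} Let $b$ be the first such access. As the gap starts cleanly, there is no access in $I(C)$ during $(a,t)$. With~\eqref{eq:core}, it follows that $(a,b)$ is visible.

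Suppose that two different gaps yield this pair. The cluster $C$ and the access $a$ determine the gap, so $C_1\ne C_2$. Both clusters contain $\lca(z_a,z_b)$ in their upper part, so we may assume $C_1\subseteq C_2^\up$. Then $I(B_2)$ is below the exit of $z_a$ from $B_1$. Since $a<t_2<b<t'_1$, the access $t_2$ violates~\eqref{eq:core} for the first gap.

\medskip
\noindent\textbf{Case 3:} \emph{some access in $I(C)\setminus I(B)$ during $(t,t')$ is on the side of $t'$.} Let $b$ be the last such access. By~\eqref{eq:core}, the pair $(b,t')$ is visible.

Suppose that two different gaps yield this pair. As in Case 2, we may assume $C_1\subseteq C_2^\up$, so that $I(B_2)$ is below the exit of $z_{t'}$ from $B_1$. The second gap ends cleanly, so the last access $p$ in $I(C_2)$ before $t'$ is in $I(B_2)$. Then $t_1<b<p<t'$, and $p$ violates~\eqref{eq:core} for the first gap.
\end{proof}

\section{Shifts of an interleaving}\label{sec:many}

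An interleaving of two shallow sequences can have a quadratic number of visible pairs. For example, take an increasing sequence followed by an increasing sequence of smaller keys. Lemma~\ref{lem:one} is therefore of no direct use for the interleaving. Nonetheless, we show the following.

\begin{lemma}\label{lem:many}
Let $Z$ be an interleaving of $q$ shallow sequences, and let $m=|Z|$. Then:
\begin{compactenum}[(i)]
\item $\sw(Z)\le7qm$.
\item $\sh(Z)=\fO(q^3m)$.
\end{compactenum}
\end{lemma}

Before proving the lemma, we derive the two theorems.

\thmmulti*

\begin{proof}
Extend each $X_i$ to a shallow sequence by Lemma~\ref{lem:shallow}. Insert the new accesses into $Z$, respecting the order within each sequence. The result is an interleaving of $q$ shallow sequences, of length at most $38\sum_i\OPT(X_i)$. Serve it as in Lemma~\ref{lem:tree}, omitting the visits for the new accesses. The degree is $2k+3=\fO(\log\log n)$, and Lemma~\ref{lem:many} bounds the number of operations.
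\end{proof}

Applying Lemma~\ref{lem:binary}, we obtain:

\thmmain*

It remains to prove Lemma~\ref{lem:many}. The \emph{color} of an access is the index of the sequence it comes from. We write $Z^\kappa$ for the subsequence of color $\kappa$. Switches, shifts, and visible pairs of $Z^\kappa$ are defined with respect to $Z^\kappa$ alone. When no color is specified, these terms refer to $Z$. By shallowness and Lemma~\ref{lem:one},
\begin{equation}\label{eq:budget}
\sum_\kappa\sw(Z^\kappa)~\le~\sum_\kappa\vis(Z^\kappa)~\le~3m,\qquad\sum_\kappa\sh(Z^\kappa)~\le~42m.
\end{equation}

\subsection{Switches}

Part (i) is a variant of the theorem of Balko et al.~\cite{Bolzano} on the alternation bound. We give a direct proof, which is a simple version of the argument for part (ii).

\begin{proof}[Proof of Lemma~\ref{lem:many}(i)]
Fix an access $t$, of color $\gamma$. For a switch $(v,t)$, let $p(v)$ be the last access in $I(v)$ before $t$. Let $\theta(v)$ be the last such access of color $\gamma$, or $0$ if there is none. If $\theta(v)\ne0$, then $t$ sees $\theta(v)$ in $Z^\gamma$. So $\theta$ takes at most four values. Group the switches at time $t$ by the value $\theta(v)$ and the color of $p(v)$. There are at most $4q$ groups.

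Let $(v,t)$ be a switch that is not the deepest in its group, and let $(v',t)$ be a deeper one. The accesses $p(v')<p(v)$ have the same color $\kappa$ and lie below different children of $v$. So $Z^\kappa$ has a switch $(v,r)$ with $p(v')<r\le p(v)$, to which we charge $(v,t)$. As $\theta(v)=\theta(v')\le p(v')$, the access $t$ is the first one of color $\gamma$ in $I(v)$ after time $r$. Hence $(v,r)$ is charged at most once for each color $\gamma$. With~\eqref{eq:budget}, the total is at most $4qm+3qm$.
\end{proof}

\subsection{Blocks}

By Lemma~\ref{lem:gaps} and part (i), it now suffices to show that $\fO(q^3m)$ gaps end cleanly. We assign each such gap $(B,\cdot,t)$ to the topmost switch of $B$ at time $t$.

Fix a switch $(v,t)$, and let $K_0\subset\dots\subset K_k$ be the clusters that contain $v$. Let $J$ be the set of levels $j$ for which a gap $(K_{j-1},\cdot,t)$ is assigned to $(v,t)$. We have to bound $|J|$ on average, and may assume that $J\ne\emptyset$.

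\paragraph{Flanks.} Let $y$ be the last access in $I(v)$ before $t$. Let $w_j$ be the exit of $z_y$ from $K_j$, and define the \emph{flank}
\[
F_j~=~I(K_j)\setminus I(w_j)~=~\{x:\lca(x,z_y)\in K_j\}.
\]
It consists of an interval $F_j^-$ to the left of $z_y$ and an interval $F_j^+$ to the right of $z_y$. As $j$ increases, both intervals grow and $I(w_j)$ shrinks (not necessarily strictly). The \emph{side} of an access in a flank is the corresponding sign. Let $\gamma$ be the color of $t$ and let $\sigma$ be its side, so that $z_t\in F_0^\sigma$.

For $j\in J$, the switch $(v,t)$ is the topmost one of $K_j$ at time $t$, since the gap ends cleanly. By Observation~\ref{obs:exit}, $y$ is then the last access in $I(K_j)$ before $t$. We define two times for each $j\in J$:
\begin{compactitem}
\item $r_j$ is the last time before $t$ at which $K_j$ switches,
\item $f_j$ is the last access in $F_j$ before $t$.
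\end{compactitem}

\begin{observation}\label{obs:order}
Let $j\in J$. The times $r_j$ and $f_j$ exist, and all accesses in $I(K_j)$ during $[r_j,t)$ are in $I(w_j)$. Moreover, $f_j<r_j$, and $r_i<f_j$ for all $i\in J$ with $i<j$.
\end{observation}
\begin{proof}
Let $(K_{j-1},s,t)$ be the gap. Then $K_j$ switches at time $s$, so $r_j$ exists. There is an access in $I(K_j)\setminus I(K_{j-1})\subseteq F_j$ during $(s,t)$, so $f_j$ exists and $f_j>s$. The accesses in $I(K_j)$ during $[r_j,t)$ have the same exit as $y$, and so $f_j<r_j$. Finally, $K_i\subseteq K_{j-1}$ gives $r_i\le s$.
\end{proof}

\paragraph{Signatures.} For $0\le j\le k$, let $\theta_j$ be the last access of color $\gamma$ in $F_j^\sigma$ before $t$, or $0$ if there is none. The sequence $\theta_0,\dots,\theta_k$ is non-decreasing. As $F_j^\sigma$ is an interval that contains $z_t$, the access $t$ sees every nonzero $\theta_j$ in $Z^\gamma$. So the sequence takes at most four values.

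The \emph{signature} of $j\in J$ consists of the value $\theta_j$, the color of $r_j$, and the color and side of $f_j$. There are at most $8q^2$ signatures. For each signature, list its levels in increasing order, and cut the list into \emph{blocks} of four consecutive entries, leaving at most three entries over. We get
\begin{equation}\label{eq:J}
|J|~\le~24q^2+4\cdot(\text{number of blocks of }(v,t)).
\end{equation}
If $i_1<i_2<i_3<i_4$ is a block, then $\theta_{i_4}=\theta_{i_1}\le f_{i_1}$. This is the property that will allow us to recover $t$.

\begin{observation}\label{obs:first}
Let $i_1<i_2<i_3<i_4$ be a block, let $j\le i_4$, and let $f_{i_1}\le s<t$. Then $t$ is the first access of color $\gamma$ in $F_j^\sigma$ after time $s$.
\end{observation}

We also note that a block is determined by the switch $(v,t)$, any level $j$ with $i_1\le j\le i_4$, and the two colors and the side in its signature. Indeed, the remaining entry of the signature equals $\theta_j$, and blocks of equal signature occupy disjoint ranges of levels.

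\subsection{Reconstructing a block}

\begin{lemma}\label{lem:blocks}
The total number of blocks, over all switches of $Z$, is at most
\[
2q^2\sum_\kappa\vis(Z^\kappa)~+~4q^2\sum_\kappa\sh(Z^\kappa).
\]
\end{lemma}
\begin{proof}
Consider a block $i_1<i_2<i_3<i_4$ of a switch $(v,t)$. Let $\kappa$ be the common color of $r_{i_1},\dots,r_{i_4}$. Let $\alpha$ and $\tau$ be the common color and side of $f_{i_1},\dots,f_{i_4}$. Call a pair $(i,i')\in\{(i_1,i_2),(i_3,i_4)\}$ \emph{quiet} if $Z^\kappa$ has no switch in $K_{i'}$ during $(f_i,t)$.

Intuitively, in a quiet pair the color $\kappa$ stays in place, and tells us the path along which the flanks are measured. If neither pair is quiet, then $\kappa$ moves enough to cause a shift of its own.

\medskip
\noindent\textbf{Case 1:} \emph{some pair $(i,i')$ is quiet.} Let $a=f_i$, and let $b$ be the first access of color $\alpha$ in $F_{i'}^\tau$ after $a$. It exists, and $b\le f_{i'}$. Since $F_{i'}^\tau$ is an interval, $(a,b)$ is visible in $Z^\alpha$. We charge the block to this pair. We claim that the pair, together with $\kappa$, $\gamma$, and $\sigma$, determines the block.

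Let $j$ be the least level with $z_b\in F_j$. As $a$ is the last access in $F_i$ before $t$, we have $i<j\le i'$. Let $d_a=\lca(z_a,z_y)$ and $d_b=\lca(z_b,z_y)$. Then $d_a\in K_i\subseteq K_{j-1}$ and $d_b\in K_j\setminus K_{j-1}$. Thus $K_j$ is the smallest cluster that contains both nodes. The higher of the two is $u=\lca(z_a,z_b)$, so $I(w_{i'})\subseteq I(u)\subseteq I(K_{i'})$.

Let $c$ be the first access of color $\kappa$ in $I(u)$ after $b$. Note that $c$ is determined by $(a,b)$ and $\kappa$. By Observation~\ref{obs:order}, the access $r_{i'}$ comes after $b$ and is in $I(w_{i'})$. It has color $\kappa$, so $c$ exists and $f_i<c\le r_{i'}<t$. As the pair is quiet, $c$ and $r_{i'}$ have the same exit from $K_{i'}$, that is, $z_c\in I(w_{i'})$.

We can therefore use $z_c$ in place of $z_y$. We recover $d_a=\lca(z_a,z_c)$ and $d_b=\lca(z_b,z_c)$, then $K_j$ and $w_j$, and then $F_j^\sigma$ and $\tau$. Observation~\ref{obs:first} with $s=b$ gives $t$, and $v=\lca(z_t,z_c)$. This determines the block. Each visible pair is thus charged at most $2q^2$ times.

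\medskip
\noindent\textbf{Case 2:} \emph{neither pair is quiet.} Let $s$ be the last time before $t$ at which $Z^\kappa$ has a switch in $K_{i_2}$. As $(i_1,i_2)$ is not quiet, $s$ exists and $s>f_{i_1}$. The access $r_{i_2}$ has color $\kappa$, and all accesses in $I(K_{i_2})$ during $[r_{i_2},t)$ have the same exit. Hence $s\le r_{i_2}<f_{i_3}$. As $(i_3,i_4)$ is not quiet, $Z^\kappa$ has a switch in $K_{i_4}$ during $(s,t)$.

Let $j$ be the least level such that $Z^\kappa$ has a switch in $K_j$ during $(s,t)$. Then $i_2<j\le i_4$. Let $e$ be the last switch of $Z^\kappa$ in $K_{j-1}$ at time $s$. The next switch of $Z^\kappa$ in $K_j$ after $e$ occurs before time $t$, so it is not in $K_{j-1}$. The two switches form a shift of $Z^\kappa$ in $K_j$, and we charge the block to this shift. We claim that the shift, together with $\alpha$, $\tau$, $\gamma$, and $\sigma$, determines the block.

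The shift gives us $\kappa$, $s$, and $K_{j-1}$. The access $r_{i_4}$ has color $\kappa$, occurs during $(s,t)$, and is in $I(w_{i_4})\subseteq I(w_{j-1})$. Since $Z^\kappa$ has no switch in $K_{j-1}$ during $(s,t)$, the key $z_s$ is in $I(w_{j-1})$ as well. So we recover $w_{j-1}$ and $F_{j-1}^\sigma$. Observation~\ref{obs:first} gives $t$, and $v=\lca(z_t,z_s)$. This determines the block. Each shift is thus charged at most $4q^2$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}(ii)]
By Lemma~\ref{lem:blocks} and~\eqref{eq:budget}, there are $\fO(q^2m)$ blocks. Sum~\eqref{eq:J} over the at most $7qm$ switches. It follows that $\fO(q^3m)$ gaps end cleanly. Lemma~\ref{lem:gaps} now gives $\sh(Z)=\fO(q^3m)$.
\end{proof}

\appendix

\section{From multiway trees to binary trees}\label{app}

We represent lists by balanced trees that can be split and joined, as in Tango trees~\cite{DHIP07}.

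\begin{proof}[Proof of Lemma~\ref{lem:binary}]
Identify the key $x\in[N-1]$ with the boundary between the leaves $x$ and $x+1$. A multiway node with $d$ children \emph{owns} the $d-1$ boundaries between consecutive children, so every key has exactly one owner. Store the keys of each node in an AVL tree, and attach the trees of its $d$ children at the $d$ external positions. The result is a BST on $[N-1]$.

If a leaf $x\le n$ is a child of the multiway root, then the root owns the key $x$. A visit thus becomes an access of cost $\fO(\log\Delta)$.

For a wrap or an unwrap, split the AVL tree of the root at the (at most two) boundaries of the affected run of children. This gives a left, a middle, and a right tree. In a wrap, the middle tree becomes the AVL tree of the new node, and a single external position takes its place. In an unwrap, the middle tree is a single external position, and the AVL tree of that child takes its place. In both cases we then join the three trees, using the two boundaries as separators.

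The standard algorithms for splitting and joining AVL trees (see e.g.~\cite{BFS16}) take apart a top of each input tree, and assemble the output from these nodes and the untouched subtrees. Here they touch $\fO(\log\Delta)$ nodes. In an unwrap, the splits touch the entire path to the AVL tree of the child. So in both cases the operation re-arranges a top of the whole BST, of size $\fO(\log\Delta)$.

Merging each such re-arrangement into the next access gives an execution of $Z$ on the keys $[N-1]$, of cost $\fO(\ell\log\Delta)$. By Observation~\ref{obs:mono}, we may discard the keys larger than $n$.
\end{proof}

\end{document}
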